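\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Problem}[Theorem]{Problem}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\supp}{supp}

\title[Square roots, Young subgroups, and a word equation]{Square roots, Young subgroups, and a word equation of Stanley}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for all sufficiently large $n$, the number of solutions of $x^2y^2x^2y^2=\sigma$ in $S_n$ is a character as a function of $\sigma$, and that it contains every irreducible character. This answers a question of Stanley for all but finitely many $n$. The argument applies to the square of any surface word and determines every multiplicity asymptotically. It rests on a uniform estimate for the difference between symmetric and antisymmetric Kronecker coefficients.
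\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The \textit{enumerator} of a word $\gamma$ in the free group on $x_1,\ldots,x_h$ is the class function
\[ N_{\gamma,n}(\sigma) := \#\{(\pi_1,\ldots,\pi_h)\in S_n^h : \gamma(\pi_1,\ldots,\pi_h)=\sigma\} \]
on the symmetric group $S_n$. Such functions go back to Frobenius \cite{Fro} and Frobenius--Schur \cite{FS}, and they have since been studied by Scharf \cite{Sch}, Nica \cite{Nica}, Liebeck--Shalev \cite{LS}, M\"uller--Schlage-Puchta \cite{MSP}, Parzanchevski--Schul \cite{PS}, Hanany--Puder \cite{HP}, and others. An enumerator is always an integer combination of the irreducible characters $\chi^\mu$ of $S_n$, but the coefficients can be negative. No description is known of the words for which they never are. We refer to \cite[Exercise~7.69]{EC2} for this circle of questions and to Section~\ref{sec:background} for notation.

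Classical formulas show that products of commutators and products of squares in distinct letters have enumerators which are characters. The case of a single power is much deeper.

\begin{Theorem}[{Scharf \cite{Sch}; see also \cite{Thi}}]\label{thm:scharf}
For all $k,n\geq1$, the enumerator $N_{x^k,n}$ is a character of $S_n$.
\end{Theorem}

Scharf's proof writes $N_{x^k,n}$ as a sum of higher Lie characters. No such model is known for a power of a word in two letters. Stanley posed the following test case and reported that the answer is yes for $n\leq16$.

\begin{Problem}[{\cite[Exercise~7.69]{EC2}}]\label{prob:stanley}
Let $\gamma=x^2y^2x^2y^2$. Is $N_{\gamma,n}$ a character of $S_n$ for every $n$?
\end{Problem}

Work of Nica \cite{Nica} and Hanany--Puder \cite{HP} shows that the coefficient of $\chi^\mu$ is eventually positive as long as $n-\mu_1$ stays bounded. To our knowledge, nothing was known for general $\mu$ beyond the computations just mentioned. Our main result treats all $\mu$ at once.

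\begin{Theorem}\label{thm:main}
Let $\gamma=x^2y^2x^2y^2$. There is an $n_0$ such that, for every $n\geq n_0$, the enumerator $N_{\gamma,n}$ is a character of $S_n$ which contains every irreducible character.
\end{Theorem}

This stops short of a complete solution to Problem~\ref{prob:stanley}. We have not computed $n_0$, and we do not decide the finitely many cases $17\leq n<n_0$.

Theorem~\ref{thm:main} is the case $h=2$ of a more precise statement about the words
\[ \gamma_h := (x_1^2x_2^2\cdots x_h^2)^2, \qquad h\geq2. \]
The square of a product of $g$ commutators in distinct letters has the same enumerator as $\gamma_{2g}$, so it is covered as well. For $\mu\vdash n$, put
\[ E_h(\mu) := (n!)^{1-h}\langle N_{\gamma_h,n},\chi^\mu\rangle, \]
which is the average of $\chi^\mu$ over the values of $\gamma_h$. Let $d(\mu)$ be the number of cells on the main diagonal of $\mu$. If $\mu$ is self-conjugate, then $n-d(\mu)$ is even.

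\begin{Theorem}\label{thm:asymp}
The following hold for $h\geq2$ and $\mu\vdash n$ as $n\to\infty$, with absolute implied constants.
\begin{enumerate}
\item[(i)] If $\mu\neq\mu'$, then $E_h(\mu)=1+O(n^{-1/2})$.
\item[(ii)] If $\mu=\mu'$ and $n-d(\mu)\equiv0\pmod4$, then $E_h(\mu)=2+O(n^{-1/2})$.
\item[(iii)] If $\mu=\mu'$, $n-d(\mu)\equiv2\pmod4$, and $\mu$ is not a square, then
\[ E_h(\mu)=\bigl(1+O(n^{-1/2})\bigr)\,\frac{t(\mu)}{(n-1)^{h-1}}, \]
where $t(\mu)\geq2$ is the number of corners of $\mu$ off the main diagonal.
\item[(iv)] If $\mu$ is a square and $n-d(\mu)\equiv2\pmod4$, then
\[ E_h(\mu)=\bigl(2+O(n^{-1})\bigr)\left(\frac{2}{n(n-3)}\right)^{h-1}. \]
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{cor:finite}
For all but finitely many pairs $(h,n)$ with $h\geq2$ and $n\geq1$, the enumerator $N_{\gamma_h,n}$ is a character which contains every irreducible character of $S_n$.
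\end{Corollary}

The word $x^2y^2$ is known to be nearly uniformly distributed on the alternating group, with an $L^2$ error of order $1/n$; see \cite{LS,GS}. This does not imply Theorem~\ref{thm:main}, for two reasons. First, the test function $\sigma\mapsto\chi^\mu(\sigma^2)$ can have superexponentially large $L^2$ norm. Second, in cases (iii) and (iv) its average over the alternating group is zero, so the sign of $E_h(\mu)$ is decided by the error term.

We instead work with the Fourier coefficients
\begin{equation}\label{eq:c}
c_{\mu,\lambda} := \frac1{n!}\sum_{\sigma\in S_n}\chi^\mu(\sigma^2)\chi^\lambda(\sigma)
\end{equation}
of the test function. The integer $c_{\mu,\lambda}$ is the multiplicity of $\chi^\lambda$ in the symmetric square of $\chi^\mu$ minus its multiplicity in the exterior square. These two multiplicities are studied by Bessenrodt--Bowman \cite{BB}. Write $f^\lambda:=\chi^\lambda(1)$, let $r(\mu)$ be the number of corners of $\mu$, and call $\dep(\lambda):=n-\max(\lambda_1,\lambda_1')$ the \textit{depth} of $\lambda$.

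\begin{Theorem}\label{thm:tail}
For each integer $s\geq1$ there is a constant $C_s$ such that, for all $n\geq1$ and all $\mu\vdash n$,
\[ \sum_{\substack{\lambda\vdash n\\ \dep(\lambda)\geq s}}\frac{|c_{\mu,\lambda}|}{f^\lambda}\leq C_s\left(\frac{r(\mu)}{n}\right)^s. \]
\end{Theorem}

Splitting a character sum according to depth is a standard device, used for instance in \cite{LS,MSP}. The point here is to obtain bounds which do not involve $f^\mu$. We do so by restricting $\chi^\mu$ to $S_m\times S_{n-m}$ and averaging over the second factor, where the Frobenius--Schur theorem replaces each irreducible character by $1$. The same restriction computes the terms of depth at most $2$ that we need.

In Section~\ref{sec:background}, we collect facts about partitions, characters, and square roots, and we express $E_h(\mu)$ through the $c_{\mu,\lambda}$. In Section~\ref{sec:leading}, we compute the leading terms. In Section~\ref{sec:tail}, we prove Theorem~\ref{thm:tail}. In Section~\ref{sec:words}, we deduce the remaining results and discuss what is left open.

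\section{Background}\label{sec:background}

This section fixes notation and states the published results we use. Standard material on symmetric functions and characters may be found in \cite{Mac,EC2}.

\subsection{Partitions}
We identify a partition $\mu$ with its Young diagram and write $\mu'$ for its conjugate. A \textit{corner} of $\mu$ is a cell whose removal leaves a partition. The number $r(\mu)$ of corners equals the number of distinct parts, so
\begin{equation}\label{eq:corners}
r(\mu)\leq\sqrt{2n}\qquad\text{for }\mu\vdash n.
\end{equation}
The number $p(n)$ of partitions of $n\geq1$ satisfies $p(n)\leq2^{n-1}$ and $p(n)\leq e^{\pi\sqrt{2n/3}}$. We write $f^{\mu/\alpha}$ for the number of standard tableaux of skew shape $\mu/\alpha$. For $\rho\vdash j$ with $j\leq n/2$, the partition $(n-j,\rho)$ is obtained by placing a row of length $n-j$ on top of $\rho$. The following bound is well known.

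\begin{Lemma}\label{lem:dim}
If $1\leq j\leq n/2$ and $\rho\vdash j$, then $f^{(n-j,\rho)}\geq(n/2j)^jf^\rho$.
\end{Lemma}

\begin{proof}
Put $1,\ldots,j$ in the first $j$ cells of the top row. Fill $\rho$ in a standard way with any $j$ of the other $n-j$ numbers, and complete the top row in increasing order. The result is standard because $\rho_1\leq j$. Hence $f^{(n-j,\rho)}\geq\binom{n-j}{j}f^\rho$, and $\binom{n-j}{j}\geq((n-j)/j)^j\geq(n/2j)^j$.
\end{proof}

\subsection{Characters}
All class functions below are real. We use the usual inner product $\langle\cdot,\cdot\rangle$ and the associated norm $\|\cdot\|$. Recall that $\chi^{\lambda'}=\sgn\cdot\chi^\lambda$. The skew character $\chi^{\mu/\alpha}$ has degree $f^{\mu/\alpha}$, and it is zero unless $\alpha\subseteq\mu$. For $\mu\vdash n$, we have
\begin{equation}\label{eq:restrict}
\chi^\mu\!\downarrow_{S_m\times S_{n-m}}=\sum_{\alpha\vdash n-m}\chi^{\mu/\alpha}\times\chi^\alpha.
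\end{equation}
If $\xi$ is a character of $S_m$, let $\xi\circ1$ be the character of $S_n$ induced from the character $\xi\times1$ of $S_m\times S_{n-m}$. Expanding the Jacobi--Trudi determinant along its first row gives
\begin{equation}\label{eq:firstrow}
\chi^{(n-j,\rho)}=\sum_{i=0}^{j}(-1)^i\,\chi^{\rho/(1^i)}\circ1
\qquad(\rho\vdash j,\ j\leq n/2).
\end{equation}

We need two further results. Here $\supp(\sigma)$ is the number of points moved by $\sigma$.

\begin{Theorem}[{Rasala \cite{Ras}}]\label{thm:rasala}
Let $\lambda\vdash n$. If $n\geq7$ and $\dep(\lambda)\geq2$, then $f^\lambda>n-1$. If $n\geq9$ and $\dep(\lambda)\geq2$, then $f^\lambda\geq n(n-3)/2$, with equality only for $(n-2,2)$ and its conjugate.
\end{Theorem}

\begin{Theorem}[{Roichman \cite[Theorem~1]{Roi}}]\label{thm:roichman}
There are constants $0<q<1$ and $b>0$ such that, for all $n>4$, $\lambda\vdash n$, and $\sigma\in S_n$,
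\[ \frac{|\chi^\lambda(\sigma)|}{f^\lambda}\leq\max\left\{\frac{\lambda_1}{n},\frac{\lambda_1'}{n},q\right\}^{b\,\supp(\sigma)}. \]
\end{Theorem}

\subsection{Square Roots}
For a class function $\theta$, let $\Psi\theta(\sigma):=\theta(\sigma^2)$. Thus $c_{\mu,\lambda}=\langle\Psi\chi^\mu,\chi^\lambda\rangle$. Every representation of $S_n$ is real, so the Frobenius--Schur theorem \cite{FS} gives
\begin{equation}\label{eq:FS}
N_{x^2,n}=\sum_{\mu\vdash n}\chi^\mu,
\qquad\text{or equivalently}\qquad
\langle\Psi\chi^\mu,1\rangle=1\quad\text{for all }\mu.
\end{equation}
The signed version is also classical.

\begin{Lemma}\label{lem:eps}
For $\mu\vdash n$, let $\epsilon(\mu):=\langle\Psi\chi^\mu,\sgn\rangle$. Then
\[ \epsilon(\mu)=
\begin{cases}
(-1)^{(n-d(\mu))/2}&\text{if }\mu=\mu',\\
0&\text{otherwise.}
\end{cases} \]
\end{Lemma}

\begin{proof}
The square of an odd cycle is a cycle of the same length, while the square of a $2k$-cycle consists of two $k$-cycles. In terms of Schur functions $s_\mu$ and power sums $p_k$ in variables $z_1,z_2,\ldots$, the exponential formula therefore gives
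\[ \sum_\mu\epsilon(\mu)s_\mu
=\exp\Biggl(\sum_{k\text{ odd}}\frac{p_k}{k}-\sum_{k\geq1}\frac{p_k^2}{2k}\Biggr)
=\prod_i(1+z_i)\prod_{i<j}(1-z_iz_j). \]
Littlewood's identity \cite[I.5, Example~9(c)]{Mac} states that
\[ \prod_i(1-z_i)\prod_{i<j}(1-z_iz_j)=\sum_{\mu=\mu'}(-1)^{(|\mu|+d(\mu))/2}s_\mu. \]
Replacing each $z_i$ by $-z_i$ gives the result.
\end{proof}

Although $\Psi$ can greatly increase $L^2$ norms, it maps $L^2$ to $L^1$ with little loss.

\begin{Lemma}\label{lem:L1}
Every class function $\theta$ on $S_m$ satisfies
\[ \frac1{m!}\sum_{\sigma\in S_m}|\theta(\sigma^2)|\leq\sqrt{p(m)}\,\|\theta\|. \]
\end{Lemma}

\begin{proof}
The left-hand side is $\langle N_{x^2,m},|\theta|\rangle$, and $\|N_{x^2,m}\|^2=p(m)$ by \eqref{eq:FS}. Apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Surface Words}
The enumerator of $x_1^2\cdots x_h^2$ is the $h$-fold convolution of \eqref{eq:FS} with itself, which is
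\begin{equation}\label{eq:surface}
\sum_{\lambda\vdash n}\left(\frac{n!}{f^\lambda}\right)^{h-1}\chi^\lambda.
\end{equation}
By Frobenius's formula \cite{Fro}, a product of $g$ commutators in distinct letters has the enumerator \eqref{eq:surface} with $h=2g$.

\begin{Lemma}\label{lem:E}
For $h\geq2$ and $\mu\vdash n$, the number $\langle N_{\gamma_h,n},\chi^\mu\rangle$ is an integer, and
\[ E_h(\mu)=\sum_{\lambda\vdash n}\frac{c_{\mu,\lambda}}{(f^\lambda)^{h-1}}. \]
\end{Lemma}

\begin{proof}
Since $\gamma_h$ is the square of $x_1^2\cdots x_h^2$, the number $\langle N_{\gamma_h,n},\chi^\mu\rangle$ is the inner product of \eqref{eq:surface} with $\Psi\chi^\mu$. It thus equals $\sum_\lambda(n!/f^\lambda)^{h-1}c_{\mu,\lambda}$. Both $n!/f^\lambda$ and $c_{\mu,\lambda}$ are integers.
\end{proof}

\begin{Example}\label{ex:small}
Let $\mu$ be $(2,1)$ or $(2,2)$. Then $\Psi\chi^\mu=1-\sgn+\chi^\mu$. The two linear characters cancel in Lemma~\ref{lem:E}, leaving $E_h(\mu)=2^{1-h}$. As a check, for $n=4$ the enumerator of $x^2y^2x^2y^2$ equals $288$ at the identity, $36$ at each $3$-cycle, and $0$ elsewhere. The multiplicity of $\chi^{(2,2)}$ is therefore
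\[ \frac{2\cdot288-8\cdot36}{24}=12=4!\cdot\frac12. \]
\end{Example}

\section{Young Subgroups and the Leading Terms}\label{sec:leading}

We first pair $\Psi\chi^\mu$ with characters induced from $S_m\times S_{n-m}$. We then read off the terms of Lemma~\ref{lem:E} which determine its sign.

\begin{Lemma}\label{lem:young}
Let $\mu\vdash n$, let $0\leq m<n$, and let $\xi$ be a character of $S_m$. Then
\begin{align*}
\langle\Psi\chi^\mu,\xi\circ1\rangle
&=\sum_{\alpha\vdash n-m}\langle\Psi\chi^{\mu/\alpha},\xi\rangle,\\
\langle\Psi\chi^\mu,\sgn\cdot(\xi\circ1)\rangle
&=\sum_{\alpha\vdash n-m}\epsilon(\alpha)\,\langle\Psi\chi^{\mu/\alpha},\sgn\cdot\xi\rangle.
\end{align*}
\end{Lemma}

\begin{proof}
The operator $\Psi$ commutes with restriction. By \eqref{eq:restrict}, the restriction of $\Psi\chi^\mu$ to $S_m\times S_{n-m}$ is thus $\sum_\alpha\Psi\chi^{\mu/\alpha}\times\Psi\chi^\alpha$. By Frobenius reciprocity, the two left-hand sides are the inner products of this sum with $\xi\times1$ and with $(\sgn\cdot\xi)\times\sgn$. Now use $\langle\Psi\chi^\alpha,1\rangle=1$ and $\langle\Psi\chi^\alpha,\sgn\rangle=\epsilon(\alpha)$.
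\end{proof}

Conjugate shapes have the same degree, so it is natural to combine their terms.

\begin{Definition}
For $\lambda,\mu\vdash n$, let
\[ c^+_{\mu,\lambda}:=c_{\mu,\lambda}+c_{\mu,\lambda'}=\langle\Psi\chi^\mu,(1+\sgn)\chi^\lambda\rangle. \]
\end{Definition}

\begin{Proposition}\label{prop:leading}
Let $\mu\vdash n$ with $n\geq4$.
\begin{enumerate}
\item[(a)] We have $c^+_{\mu,(n)}=1+\epsilon(\mu)$.
\item[(b)] If $\epsilon(\mu)=-1$, then $c^+_{\mu,(n-1,1)}=t(\mu)$, the number of off-diagonal corners of $\mu$.
\item[(c)] If $\epsilon(\mu)=-1$ and $\mu$ is a square, then
\[ c^+_{\mu,(n-1,1)}=0,\qquad c^+_{\mu,(n-2,2)}=2,\qquad c^+_{\mu,(n-2,1,1)}=0. \]
\end{enumerate}
\end{Proposition}

\begin{proof}
Part (a) follows from \eqref{eq:FS} and the definition of $\epsilon$.

Suppose from now on that $\epsilon(\mu)=-1$, so that $\mu=\mu'$ and $c^+_{\mu,(n)}=0$. We have $\chi^{(1)}\circ1=\chi^{(n)}+\chi^{(n-1,1)}$. Lemma~\ref{lem:young} with $m=1$ gives
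\[ c^+_{\mu,(n-1,1)}=\sum_\alpha\bigl(1+\epsilon(\alpha)\bigr), \]
where $\alpha$ runs over the shapes obtained from $\mu$ by removing one corner. If the corner is off the diagonal, then $\alpha\neq\alpha'$, and $\alpha$ contributes $1$. If it is on the diagonal, then $\alpha=\alpha'$ and $|\alpha|-d(\alpha)=n-d(\mu)$. In that case $\epsilon(\alpha)=-1$ by Lemma~\ref{lem:eps}, and $\alpha$ contributes $0$. This proves (b).

Now let $\mu$ be a square. Its only corner is on the diagonal, so $c^+_{\mu,(n-1,1)}=0$ by (b). Exactly two shapes $\alpha\vdash n-2$ lie inside $\mu$, obtained by removing a horizontal or a vertical domino. Neither is self-conjugate. For both of them, $\chi^{\mu/\alpha}$ is a linear character of $S_2$, so $\Psi\chi^{\mu/\alpha}=1$. Lemma~\ref{lem:young} with $m=2$ therefore gives
\[ \langle\Psi\chi^\mu,(1+\sgn)(\xi\circ1)\rangle=2\langle1,\xi\rangle \]
for every character $\xi$ of $S_2$. By the Pieri rule,
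\begin{align*}
\chi^{(2)}\circ1&=\chi^{(n)}+\chi^{(n-1,1)}+\chi^{(n-2,2)},\\
\chi^{(1,1)}\circ1&=\chi^{(n-1,1)}+\chi^{(n-2,1,1)}.
\end{align*}
Taking $\xi=\chi^{(2)}$ and then $\xi=\chi^{(1,1)}$ completes the proof of (c).
\end{proof}

\section{Symmetric and Antisymmetric Kronecker Coefficients}\label{sec:tail}

Our next goal is Theorem~\ref{thm:tail}. Throughout this section we fix $\mu\vdash n$ and write $r:=r(\mu)$. We handle shapes $\lambda$ of depth at most a small multiple of $n$ with Lemma~\ref{lem:young}, and the other shapes with Theorem~\ref{thm:roichman}.

\begin{Definition}
For $0\leq m\leq n$, let
\[ B_m:=\sum_{\alpha\vdash n-m}\frac1{m!}\sum_{\sigma\in S_m}|\chi^{\mu/\alpha}(\sigma^2)|. \]
In particular, $B_0=1$.
\end{Definition}

We give two bounds for $B_m$. The first has the right dependence on $r$ when $m$ is bounded. The second remains useful when $m$ is proportional to $n$.

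\begin{Lemma}\label{lem:B}
For $1\leq m\leq n$, we have
\[ B_m\leq(r+m)^m
\qquad\text{and}\qquad
B_m\leq\left(\frac{6\sqrt{n(r+m)}}{m}\right)^m. \]
\end{Lemma}

\begin{proof}
Bounding each character by its degree gives $B_m\leq\sum_\alpha f^{\mu/\alpha}$. This sum counts the ways to remove $m$ corners from $\mu$ one after another. Each removal increases the number of corners by at most one. The sum is therefore at most $r(r+1)\cdots(r+m-1)$, which proves the first bound.

For the second bound, let $A_m$ be the number of $\alpha\vdash n-m$ with $\alpha\subseteq\mu$. The rows of $\mu$ fall into $r$ blocks of rows of equal length. Within a block, the numbers $\mu_i-\alpha_i$ weakly increase with $i$, so read backwards they form a partition. Thus $\alpha$ is determined by an $r$-tuple of partitions of total size $m$. Writing $P(z):=\prod_{k\geq1}(1-z^k)^{-1}$, we obtain
\[ A_m\leq z^{-m}P(z)^r\qquad\text{for }0<z<1. \]
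Since $1-z^k\geq kz^{k-1}(1-z)$, we have
\[ \log P(z)=\sum_{k\geq1}\frac{z^k}{k(1-z^k)}\leq\frac{\pi^2}{6}\cdot\frac{z}{1-z}. \]
Take $z=m/(r+m)$, so that $z/(1-z)=m/r$. As $e^{\pi^2/6}<6$, this gives
\begin{equation}\label{eq:A}
A_m\leq\left(\frac{6(r+m)}{m}\right)^m.
\end{equation}

The squared norm of the restriction of an irreducible character to a subgroup is at most the index of that subgroup. By \eqref{eq:restrict},
\[ \sum_\alpha\|\chi^{\mu/\alpha}\|^2\leq\binom nm\leq\left(\frac{en}{m}\right)^m. \]
Lemma~\ref{lem:L1}, the Cauchy--Schwarz inequality, and \eqref{eq:A} now give
\[ B_m\leq\sqrt{p(m)}\sum_\alpha\|\chi^{\mu/\alpha}\|
\leq\sqrt{p(m)A_m\binom nm}
\leq\left(\frac{12e\,n(r+m)}{m^2}\right)^{m/2}. \]
The second bound follows because $12e<36$.
\end{proof}

\begin{Lemma}\label{lem:shallow}
For $1\leq j\leq n/2$, let
\[ T_j:=\sum_{\dep(\lambda)=j}\frac{|c_{\mu,\lambda}|}{f^\lambda}. \]
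Then
\[ T_j\leq\left(\frac{8j(r+j)}{n}\right)^j
\qquad\text{and}\qquad
T_j\leq\left(48\sqrt{\frac{r+j}{n}}\right)^j. \]
\end{Lemma}

\begin{proof}
Every shape of depth $j$ is either $\lambda=(n-j,\rho)$ or its conjugate, for some $\rho\vdash j$. Expand $\chi^\lambda$ by \eqref{eq:firstrow}. The character $\xi=\chi^{\rho/(1^i)}$ of $S_{j-i}$ satisfies $|\xi(\sigma)|\leq f^{\rho/(1^i)}\leq f^\rho$ for all $\sigma$. Since $|\epsilon(\alpha)|\leq1$, both inner products in Lemma~\ref{lem:young} are at most $f^\rho B_{j-i}$ in absolute value. Hence
\[ |c_{\mu,\lambda}|+|c_{\mu,\lambda'}|\leq2(j+1)f^\rho\max_{0\leq m\leq j}B_m. \]
Divide by $f^\lambda$, apply Lemma~\ref{lem:dim}, and sum over $\rho$. As $2(j+1)p(j)\leq4^j$, we find
\begin{equation}\label{eq:T}
T_j\leq\left(\frac{8j}{n}\right)^j\max_{0\leq m\leq j}B_m.
\end{equation}

The first bound of Lemma~\ref{lem:B} shows that the maximum is at most $(r+j)^j$. This gives the first claim.

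For the second claim, put $K:=6\sqrt{n(r+j)}$, so that $K\geq6j$. The function $m\mapsto(K/m)^m$ increases on $0<m\leq K/e$, and it exceeds $1$ there. The second bound of Lemma~\ref{lem:B} therefore shows that the maximum in \eqref{eq:T} is at most $(K/j)^j$. Thus $T_j\leq(8K/n)^j$, as required.
\end{proof}

\begin{Lemma}\label{lem:deep}
Fix $0<\delta<1$. There is a $\kappa>0$ such that, for all sufficiently large $n$ and all $\mu\vdash n$,
\[ \sum_{\dep(\lambda)>\delta n}\frac{|c_{\mu,\lambda}|}{f^\lambda}\leq e^{-\kappa n}. \]
\end{Lemma}

\begin{proof}
Let $\dep(\lambda)>\delta n$. We split the sum \eqref{eq:c} according to $\supp(\sigma)$.

If $\supp(\sigma)\geq n/4$, then Theorem~\ref{thm:roichman} gives $|\chi^\lambda(\sigma)|/f^\lambda\leq e^{-an}$, where $a>0$ depends only on $\delta$. By Lemma~\ref{lem:L1}, these $\sigma$ contribute at most $\sqrt{p(n)}\,e^{-an}$ to $|c_{\mu,\lambda}|/f^\lambda$.

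There are at most $\binom{n}{\lfloor n/4\rfloor}\lfloor n/4\rfloor!\leq n^{n/4}$ permutations with $\supp(\sigma)<n/4$. For them we use $|\chi^\lambda(\sigma)|\leq f^\lambda$ and $|\chi^\mu(\sigma^2)|\leq f^\mu\leq\sqrt{n!}$. Their contribution is at most
\[ \frac{n^{n/4}}{\sqrt{n!}}\leq\left(\frac{e^2}{n}\right)^{n/4}. \]

Summing over $\lambda$ multiplies these bounds by at most $p(n)=e^{O(\sqrt n)}$. We may thus take $\kappa=a/2$.
\end{proof}

Together, the last two lemmas cover every depth.

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Put $\delta:=10^{-5}$. By enlarging $C_s$, we may assume that $n$ is as large as we like. In particular, we assume that $2s\leq\delta n$, and by \eqref{eq:corners} that $r\leq\delta n$. We will repeatedly use $r+j\leq r(1+j)$.

For $s\leq j<2s$, the first bound of Lemma~\ref{lem:shallow} gives
\[ T_j\leq\bigl(8j(1+j)\bigr)^j\left(\frac rn\right)^j\leq\bigl(8j(1+j)\bigr)^j\left(\frac rn\right)^s. \]

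For $2s\leq j\leq\delta n$, we have $48\sqrt{(r+j)/n}\leq48\sqrt{2\delta}<1/2$. Apply this to all but $2s$ of the $j$ factors in the second bound of Lemma~\ref{lem:shallow}. We get
\[ T_j\leq2^{2s-j}\left(\frac{48^2(r+j)}{n}\right)^s\leq2^{2s-j}\bigl(48^2(1+j)\bigr)^s\left(\frac rn\right)^s. \]
The coefficients of $(r/n)^s$ here form a convergent series in $j$, whose sum depends only on $s$.

By Lemma~\ref{lem:deep}, the shapes of depth greater than $\delta n$ contribute at most $e^{-\kappa n}$. For large $n$, this is at most $n^{-s}\leq(r/n)^s$.
\end{proof}

\begin{Remark}
Lemma~\ref{lem:young} with $m=1$ gives $c_{\mu,(n-1,1)}=r(\mu)-1$. Theorem~\ref{thm:tail} for $s=1$ therefore has the correct order of magnitude whenever $\mu$ is not a rectangle.
\end{Remark}

\section{Squares of Surface Words}\label{sec:words}

We now combine the leading terms of Section~\ref{sec:leading} with the error estimate of Section~\ref{sec:tail}.

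\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
Assume $n\geq9$ and write $r:=r(\mu)$. The shapes of depth at most $2$ are $(n)$, $(n-1,1)$, $(n-2,2)$, $(n-2,1,1)$, and their conjugates, and these eight shapes are distinct. We use the formula for $E_h(\mu)$ in Lemma~\ref{lem:E}.

By Proposition~\ref{prop:leading}(a), the shapes of depth $0$ contribute $1+\epsilon(\mu)$. Since $(f^\lambda)^{h-1}\geq f^\lambda$, Theorem~\ref{thm:tail} with $s=1$ gives
\[ |E_h(\mu)-1-\epsilon(\mu)|\leq C_1\frac rn\leq C_1\sqrt{\frac2n}. \]
By Lemma~\ref{lem:eps}, this proves (i) and (ii).

In cases (iii) and (iv) we have $\epsilon(\mu)=-1$, so the shapes of depth $0$ contribute nothing. By Proposition~\ref{prop:leading}(b), those of depth $1$ contribute $t(\mu)/(n-1)^{h-1}$. All other shapes have $f^\lambda\geq n-1$ by Theorem~\ref{thm:rasala}. Theorem~\ref{thm:tail} with $s=2$ then gives
\[ \left|E_h(\mu)-\frac{t(\mu)}{(n-1)^{h-1}}\right|\leq\frac{C_2}{(n-1)^{h-2}}\left(\frac rn\right)^2. \]
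In case (iii), $\mu$ is self-conjugate and not a square, so $r\geq2$. At most one corner is on the diagonal, and the others come in pairs. Hence $t(\mu)\geq2$ and $t(\mu)\geq r/2$. The relative error is thus at most $2C_2r/n=O(n^{-1/2})$, which proves (iii).

In case (iv) we have $r=1$. Put $D:=f^{(n-2,2)}=n(n-3)/2$. By Proposition~\ref{prop:leading}(c), the shapes of depth at most $2$ contribute exactly $2/D^{h-1}$. All other shapes have $f^\lambda\geq D$ by Theorem~\ref{thm:rasala}. Theorem~\ref{thm:tail} with $s=3$ gives
\[ \left|E_h(\mu)-\frac{2}{D^{h-1}}\right|\leq\frac{C_3}{D^{h-2}n^3}\leq\frac{C_3}{nD^{h-1}}, \]
which proves (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The four cases of Theorem~\ref{thm:asymp} cover all $\mu\vdash n$, and the implied constants are absolute. There is therefore an $n_0$ such that $E_h(\mu)>0$ for all $n\geq n_0$, all $h\geq2$, and all $\mu\vdash n$. By Lemma~\ref{lem:E}, each $\langle N_{\gamma_h,n},\chi^\mu\rangle$ is then a positive integer. Take $h=2$.
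\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
The preceding proof covers every pair with $n\geq n_0$, and the case $n=1$ is trivial. It remains to show that $E_h(\mu)>0$ for all large $h$ when $\mu\vdash n$ is fixed and $n\geq2$.

If $\epsilon(\mu)\neq-1$, then $E_h(\mu)\to1+\epsilon(\mu)>0$ as $h\to\infty$. Suppose that $\epsilon(\mu)=-1$. For $n\leq6$, Lemma~\ref{lem:eps} leaves only $(2,1)$ and $(2,2)$, which were handled in Example~\ref{ex:small}.

For $n\geq7$, group the terms of Lemma~\ref{lem:E} by the value of $f^\lambda$. When $h$ is large, the sign of $E_h(\mu)$ is that of the nonzero group of least degree. We identify this group using Theorem~\ref{thm:rasala} and Proposition~\ref{prop:leading}. If $\mu$ is not a square, it has degree $n-1$ and coefficient $t(\mu)>0$. If $\mu$ is a square, then $n\geq9$, and it has degree $n(n-3)/2$ and coefficient $2$.
\end{proof}

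\begin{Remark}
For some words, Theorem~\ref{thm:scharf} gives positivity for every $n$ directly. Let $u$ be a word not involving $y$, and let $R$ be an irreducible unitary representation of $S_n$. The average of the operator $M\mapsto R(y^k)MR(y^{-k})$ over $y\in S_n$ acts on its $\chi^\lambda$-isotypic component by the scalar $\langle N_{x^k,n},\chi^\lambda\rangle/f^\lambda\geq0$. Pairing $R(u)^{-1}$ with its image under this operator shows that the enumerator of $uy^ku^{-1}y^{-k}$ is a character. That argument needs the subword $u$ to occur once with each sign, so it does not apply to $\gamma_h$.
\end{Remark}

We close with the two questions that our method leaves open. The second word below is also singled out in \cite[Exercise~7.69]{EC2}. It is not a square, so Lemma~\ref{lem:E} has no analogue for it in terms of the $c_{\mu,\lambda}$.

\begin{Problem}
Decide whether $\sum_{\lambda\vdash n}c_{\mu,\lambda}/f^\lambda\geq0$ for all $\mu\vdash n$ in the remaining range $17\leq n<n_0$.
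\end{Problem}

\begin{Problem}
Decide whether the enumerator of $x^2y^3x^2y^{-3}$ is a character of $S_n$ for all sufficiently large $n$.
\end{Problem}

\end{document}
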